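\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MPC}{\textsf{MPC}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\DILC}{\textsf{D1LC}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Explicit Parallel Derandomization for Coloring in Optimal Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coloring is a benchmark problem for derandomization in the \emph{Massively Parallel Computation} (MPC) model with sublinear local space. The fastest known deterministic algorithms for $(\Delta+1)$-coloring and for $(degree+1)$-list coloring take $O(\log\log\log n)$ rounds. They use global space $m+n^{1+\Omega(1)}$, and they rely on pseudorandom generators that are found by exponential-time search.

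We remove both costs. We give a uniform deterministic algorithm for $(degree+1)$-list coloring that takes $O(\log\log\log n)$ rounds, uses the optimal global space $O(m+n)$, and performs $O((m+n)n^{\eps})$ total computation, for any constant $\eps>0$. One ingredient is a new distributed coloring procedure that needs no almost-clique decomposition and can be run from short explicit seeds.
\end{abstract}

\section{Introduction}

In the \emph{Massively Parallel Computation} (\MPC) model of Karloff, Suri and Vassilvitskii \cite{KSV10}, the input is spread over many machines, which communicate in synchronous rounds. We study graphs with $n$ nodes, $m$ edges and maximum degree $\Delta$ in the \emph{sublinear local space} regime, where a machine holds $O(n^\phi)$ words for a constant $\phi\in(0,1)$. Besides the number of rounds, two resources matter: the \emph{global space}, which is the combined memory of the machines, and the \emph{work}, which is their combined running time.

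Deterministic algorithms now match the best randomized round complexity for several problems in this model. A central example is \textbf{\emph{(degree+1)-list coloring} (\DILC)}: each node has a palette with more colors than it has neighbors, and we seek a proper coloring from these palettes. This problem contains $(\Delta+1)$-coloring, and it is the problem that remains after some nodes have been colored. Czumaj, Davies and Parter \cite{CDP21} solved $(\Delta+1)$-list coloring deterministically in $O(\log\log\log n)$ rounds, and Coy, Czumaj, Davies-Peck and Mishra \cite{CCDM} obtained the same bound for \DILC.

These algorithms are expensive in the other two resources. They dedicate a machine to each node, so on sparse graphs their global space is polynomially larger than the input. They also use non-explicit pseudorandom generators (PRGs), which must be constructed in time $\exp(n^{\Omega(1)})$ or supplied as advice. It was suggested in \cite{CDP21} that heavy local computation might give an advantage in parallel derandomization.

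\subsection{Our contribution}

We show that neither cost is needed to reach $O(\log\log\log n)$ rounds.

\begin{theorem}[\textbf{\DILC}]\label{thm:main}
Let $\phi\in(0,1)$ and $\eps>0$ be arbitrary constants. There is a uniform deterministic \MPC\ algorithm that solves \DILC\ on every graph with $n$ nodes and $m$ edges in $O(\log\log\log n)$ rounds, with local space $O(n^\phi)$, global space $O(m+n)$, and work $O((m+n)n^\eps)$.
\end{theorem}

The global space is optimal, since it is the size of the input. The table compares Theorem~\ref{thm:main} with earlier deterministic algorithms.

\begin{center}\small
\begin{tabular}{lllll}
\hline
 & Problem & Rounds & Global space & Work\\ \hline
\cite{CDP20} & \DILC & $O(\log\Delta+\log\log n)$ & $O(m+n^{1+\phi})$ & polynomial\\
\cite{CDP21} & $(\Delta+1)$-list & $O(\log\log\log n)$ & $\widetilde O(m+n^{1+\phi})$ & exponential\\
\cite{CCDM} & \DILC & $O(\log\log\log n)$ & $O(m+n^{1+\phi})$ & exponential\\
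Theorem~\ref{thm:main} & \DILC & $O(\log\log\log n)$ & $O(m+n)$ & $O((m+n)n^\eps)$\\ \hline
\end{tabular}
\end{center}

To our knowledge, each of the two improvements is new already for $(\Delta+1)$-coloring. Among uniform deterministic algorithms with polynomial work, the worst-case round complexity drops from $O(\log n)$ to $O(\log\log\log n)$. We also know of no earlier \emph{randomized} algorithm with this round complexity and global space $O(m+n)$.

We do not improve the round complexity of \cite{CCDM}, and it remains open whether $o(\log\log\log n)$ rounds are possible. As discussed there, the conditional lower bound framework of \cite{GKU19,CDPstab} indicates that a component-stable algorithm of that speed would require a $(\log\log n)^{o(1)}$-round randomized algorithm in the \LOCAL\ model. This is only evidence of a barrier. In particular, our algorithm is not component-stable.

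\subsection{Technical overview}

We measure an instance by its degree moments $\Phi_a=\sum_v(d(v)+1)^a$. If $\Phi_a=O(m+n)$, then all neighborhoods of radius $\Omega(a)$ fit in linear space simultaneously. The input satisfies this for $a=1$. Most of the algorithm is devoted to raising $a$ to $\operatorname{poly}(\log\log n)$.

A recursive partition in the style of \cite{CFGUZ19,CDP20} raises $a$ to any constant (Section~\ref{sec:overall}). To go further, we design a procedure of $O(\log^*n)$ \LOCAL\ rounds that reduces every large degree $d$ to $d^{1-\Omega(1)}$, with small failure probability (Section~\ref{sec:random}). It follows the outline of Halld\'orsson, Kuhn, Nolin and Tonoyan \cite{HKNT22}: generate slack, let leaders hand out distinct colors, and then try many colors at once, as in \cite{SW10}. We make two changes. Conflicts are resolved in favor of the larger palette, and each node chooses its own leader by min-wise hashing \cite{BCFM00,Indyk01} of its neighborhood. A single parameter then controls both the slack a node gains and the probability that its leader fails to color it. No decomposition into sparse and dense parts is needed.

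The analysis of these trials needs only constant-wise independence. Concentration comes from running them in many bins with disjoint colors. For nodes of sufficiently large degree, a step with an explicit seed of $O(\log K)$ bits then fails with probability at most $1/K$. A node that fails can try again, so many attempts with short seeds are as good as one attempt with a long seed. This lets us fix the seeds of many steps at once, and raise $a$ to $a^{1+\Omega(1)}$ in $O(\log a+\log^*n)$ rounds (Section~\ref{sec:framework}). At the end of this process the degrees are polylogarithmic, and we finish with a short-seed version of the shattering method of \cite{BEPS16} (Section~\ref{sec:low}).

\subsection{Related work}

\subsubsection*{Parallel derandomization.}
Searching a small sample space for a good seed goes back to Luby \cite{Luby86}. It was adapted to all-to-all communication in \cite{CPS20} and to sublinear-space \MPC\ in \cite{CDPsparse,CDP20}. Non-explicit PRGs are used in \cite{CDP21,CDPstab,CCDM}, and \cite{CDP21} also partitions nodes into groups to confine the errors of a PRG. Shrinking an instance to pay for larger neighborhoods is familiar from \MPC\ connectivity \cite{ASSWZ18}. In the PRAM model, deterministic coloring with linear work and polylogarithmic depth was recently achieved by Ghaffari and Jiang \cite{GJ26} and by Hutton and Melrod \cite{HM26}.

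\subsubsection*{Parallel and distributed coloring.}
Sublogarithmic randomized \LOCAL\ algorithms based on slack generation and almost-clique decompositions were developed in \cite{HSS18,CLP20} for $(\Delta+1)$-coloring and in \cite{HKNT22} for \DILC. Deterministically, $(\Delta+1)$-coloring takes $\widetilde O(\log^{5/3}n)$ rounds \cite{GG24} or $O(\sqrt\Delta+\log^*n)$ rounds \cite{FK26}. In sublinear-space \MPC, Chang, Fischer, Ghaffari, Uitto and Zheng \cite{CFGUZ19} gave a randomized $(\Delta+1)$-list coloring algorithm with $O(\sqrt{\log\log n})$ rounds and global space $\widetilde O(m)$. The network decomposition of \cite{RG20} lowers its round complexity to $O(\log\log\log n)$.

\section{Preliminaries}

\subsection{Notation, the problem, and the model}

Logarithms are binary. The symbols $n$, $m$ and $M=m+n$ always refer to the input, and $n$ is sufficiently large. The current graph $G$ has $n_G$ nodes and maximum degree $\Delta$. A node $v$ has neighborhood $N(v)$, closed neighborhood $N[v]$, degree $d(v)$, and palette $\Psi(v)$ of size $p(v)$. We put
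\[
\Phi_a(G)=\sum_{v\in V(G)}(d(v)+1)^a .
\]

\subsubsection*{Degree+1 list coloring.}
An \emph{instance} is a graph with palettes in which every node has positive \emph{slack} $p(v)-d(v)$. When a node is colored, it is deleted from the graph and its color is deleted from its neighbors' palettes. This never decreases slack. To \emph{trim} is to discard colors until $p(v)=d(v)+1$.

A subroutine that handles a subset of the nodes uses working copies of their palettes, and reports the colors it assigns to the enclosing instance. The nodes it leaves uncolored therefore still form an instance. In particular, a subroutine may \emph{defer} a node, that is, delete it from its working instance and leave it for later.

\subsubsection*{Massively Parallel Computation model.}
Identifiers and colors fit in words of $O(\log n)$ bits. As in \cite{CCDM}, the input palettes have total size $O(M)$. There are $O(M/n^\phi)$ machines, each of which stores, sends and receives $O(n^\phi)$ words per round. Sorting and prefix sums take $O(1)$ deterministic rounds, linear global space and near-linear work \cite{Goodrich99,GSZ11}. We use them without comment to compute degrees, update palettes, and copy data to the machines that request it.

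We fix a constant $\eta>0$, the reciprocal of an integer, which is sufficiently small in terms of $\phi$ and $\eps$. \emph{The constants hidden in $n^{O(\eta)}$ and $O(\eta\log n)$ are absolute.} Every \MPC\ routine below uses local space $O(n^\phi)$, global space $O(M)$, and work $Mn^{O(\eta)}$ per round.

\subsection{Deterministic \LOCAL\ algorithms}

In an $r$-round \LOCAL\ algorithm, the output of a node is a function of its $r$-hop neighborhood. We use the following deterministic algorithms, both of which need only polynomial computation.

\begin{proposition}\label{prop:local}
\emph{(a) \cite{Linial92}} An $O(\Delta^2)$-coloring can be computed in $O(\log^*n)$ rounds. Hence \DILC\ can be solved in $O(\Delta^2+\log^*n)$ rounds.

\emph{(b) \cite{RG20}} On graphs with at most $n_0$ nodes and distinct identifiers of $O(\log n_0)$ bits, \DILC\ can be solved in $\log^{O(1)}n_0$ rounds.
\end{proposition}

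\subsection{Explicit sources of randomness}

A \emph{pattern} prescribes the values of at most $\log^2n$ positions in a string of $n^{O(1)}$ bits. A \emph{$\delta$-source} is a distribution on such strings under which every pattern has probability within $\delta$ of its probability under uniform bits. We divide the string into disjoint \emph{blocks}, indexed by nodes, colors or other objects.

\begin{proposition}[\cite{NN93,AGHP92}]\label{prop:source}
A $\delta$-source can be generated from a uniform seed of $O(\log(1/\delta)+\log\log n)$ bits. Each output bit is computable in time polynomial in $\log n$ and $\log(1/\delta)$.
\end{proposition}

A function has \emph{size} at most $L$ if it is a linear combination of indicators of patterns whose coefficients have total absolute value at most $L$. Its expectations under a $\delta$-source and under uniform bits differ by at most $\delta L$. Size is submultiplicative as long as the patterns stay within the allowed length.

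\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $k$ functions with values in $[0,1]$ that depend on disjoint blocks of at most $\ell$ bits. Let $\mu$ be its mean under uniform bits, and let $t\ge2$ be even with $t\ell\le\log^2n$. Under a $\delta$-source,
\[
\Pr[|X-\mu|\ge y]\le \frac{(tk)^{t/2}+\delta(k2^\ell)^t}{y^t}.
\]
\end{lemma}
\begin{proof}
Under uniform bits, integrating Hoeffding's inequality gives $\E(X-\mu)^t\le2(k/2)^{t/2}(t/2)!\le(tk)^{t/2}$. The function $(X-\mu)^t$ has size at most $(k2^\ell)^t$. Apply Markov's inequality.
\end{proof}

We also use the hitting property of walks on explicit constant-degree expanders.

\begin{proposition}[\cite{AKS87}; see {\cite[Section 3]{HLW06}}]\label{prop:walk}
For even $k$, one can compute in polynomial time, from $k+O(R)$ uniform bits, strings $y_1,\dots,y_R\in\{0,1\}^k$ with the following property. For any sets $F_1,\dots,F_R\subseteq\{0,1\}^k$ of density at most $0.6$, the probability that $y_i\in F_i$ for all $i$ is at most $0.7^{R-1}$.
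\end{proposition}

\section{Randomized Degree Reduction with Short Seeds}\label{sec:random}

All constants in this section are absolute. Fix $\gamma=10^{-4}$ and an integer $K$ with $2^{\sqrt{\log n}}\le K\le n$, and put
\[
W(x)=\min\{K,\,2^{\lfloor x^\gamma\rfloor}\}.
\]
A \emph{step} consists of $O(1)$ \LOCAL\ rounds that use a fresh uniform seed of $O(\log K)$ bits, shared by all nodes. The computation at a node is polynomial in $\log n$ and in the size of the neighborhood it inspects. A step may declare some nodes \emph{unlucky}. They take no further part in the current call of the procedure below.

\begin{lemma}\label{lem:phase}
There is a procedure \textsc{ReduceDegrees} of $\kappa=O(\log^*n)$ steps that, on any instance with $\Delta+1\le K$ and for all seeds, produces a proper partial coloring. Let $v$ be a node and let $x=d(v)+1$ at the start. Between steps, $v$ stores $O(x)$ words. If $x$ exceeds a sufficiently large constant $x_*$, then:
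\begin{enumerate}
\item[(a)] whatever the earlier seeds, each step declares $v$ unlucky with probability at most $1/W(x)$;
\item[(b)] if $v$ is never declared unlucky, then at the end it is colored or has $d(v)+1\le x^{1-\gamma}$.
\end{enumerate}
Nodes with $x\le x_*$ are never declared unlucky.
\end{lemma}

We first treat instances in which all palettes have roughly the same size and every node has some slack. Section~\ref{sec:ranges} reduces the general case to this one.

\begin{definition}
A \textbf{$D$-instance} is an instance in which $p(v)\le D$ and $p(v)-d(v)\ge D^{0.999}$ for all $v$.
\end{definition}

\subsection{Concentration through bins}\label{sec:bins}

Let $D\le K^2$ exceed a sufficiently large constant. Let $B$ be the largest power of two that is at most $D^{1/10}$, and let $t$ be the least even integer with
\[
t\ge\min\{D^{1/1000},\ C_0\log K/\log D\},
\]
where $C_0$ is a large constant. An event is \emph{rare} if its probability is $D^{-\Omega(t)}$, with a hidden constant that does not depend on $C_0$. Since $t$ exceeds any prescribed constant, a union of $D^{O(1)}$ rare events is rare. For large $C_0$, each rare event that we consider has probability at most
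\begin{equation}\label{eq:rare}
\max\{2^{-D^{1/1000}},\,1/K\}.
\end{equation}

Our blocks will have at most $\ell=O(\log D+\log\log n)$ bits. We have $t\ell=O(\log K)$. Indeed, $t\log D=O(\log K)$, and if $D<\log n$ then $t\log\log n\le\sqrt{\log n}$. We can therefore choose $\delta=K^{-O(1)}$ such that
\begin{equation}\label{eq:delta}
\delta\,(2D\cdot2^\ell)^t\le D^{-3t}\qquad\text{for all such }D.
\end{equation}
A step can afford $O(1)$ independent $\delta$-sources. Each random partition below uses a new source, and so does each assignment of blocks to the bins.

In a \emph{random partition} into $Q\le D$ parts, where $Q$ is a power of two, every object reads the number of its part from its own block. Lemma~\ref{lem:tail}, with $y=D^{2/3}$ and $y=B^{2/3}$ respectively, gives two facts.
\begin{description}
\item[(B1)] Fix at most $2D$ objects with weights in $[0,1]$. It is rare that the weight in some part differs by more than $D^{2/3}$ from a $1/Q$ share of the total.
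\item[(B2)] Give each of $B$ bins its own block, and let $f_j\in[0,2D/B]$ be a function of the block of bin $j$. It is rare that $\sum_jf_j$ differs by more than $D^{0.97}$ from its mean under uniform blocks.
\end{description}

When we analyze a node, we apply (B1) to $D^{O(1)}$ weighted sets, all determined before the partition is drawn. We call the partition \emph{balanced} if none of these rare events occurs. Put $\zeta=D^{-1/5}$, and note that $BD^{2/3}/D^{0.999}=o(\zeta)$. Consider a balanced partition of the nodes and colors of a $D$-instance into $B$ bins. For the $[0,1]$-valued functions $g$ and the node sets $S$ under consideration, and for every bin $j$,
\begin{align}
\operatorname*{avg}_{c\in\Psi(u)\cap\text{bin }j}g(c)&=\operatorname*{avg}_{c\in\Psi(u)}g(c)\pm\zeta, \label{eq:colors}\\
B\sum_{w\in S\cap\text{bin }j}\frac1{p(w)}&=\sum_{w\in S}\frac1{p(w)}\pm\zeta. \label{eq:nodes}
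\end{align}
The second estimate uses the weights $D^{0.999}/p(w)$. Also, the node being analyzed has at most $2D/B$ neighbors in each bin. So (B2) applies to any count of its neighbors in which the contribution of a bin depends only on that bin's block.

\paragraph*{Choices inside a bin.}
The nodes of a bin make their choices from a \emph{short seed} of $O(\log D+\log\log n)$ bits. Unless stated otherwise, this is the bin's block. Let $Q'\in[D^{10},4D^{10}]$ be a power of four. The first part of the short seed generates a $Q'^{-2}$-source, which gives every node a name in $\mathbb F_{Q'}$. The second part is a polynomial of degree at most $9$ over this field, and each node evaluates it at its name.

For a uniform short seed, two names coincide with probability at most $2/Q'$. So with probability at least $1-1/D$, the at most $D^3$ nodes within distance $3$ of a given node have distinct names. Given this event, their values are uniform and $10$-wise independent. We condition on it without further comment. Doing so changes a probability by at most $1/D$, and the mean in (B2) by at most $2$.

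A value supplies two independent numbers, each from a range of size at least $D^5$. Using one of them to choose among at most $10D$ options gives each option its uniform probability up to a factor $1\pm o(1)$.

\subsection{The parameter of a node}

Fix a $D$-instance. Write $u\succ v$ if $p(u)>p(v)$, breaking ties by identifier, and let $N^+(v)=\{u\in N(v):u\succ v\}$. This order and the following parameters always refer to the initial $D$-instance.

\begin{definition}
The \textbf{load} of a color $c$ at $v$ is $\mu_v(c)=\sum_{w\in N(v):\,c\in\Psi(w)}1/p(w)$. The color is \textbf{good} for $v$ if $c\in\Psi(v)$ and $\mu_v(c)\le40$, and \textbf{bad} otherwise. For $u\in N(v)$, let
\[
\nu_v(u,c)=\sum_{w\in N(v)\setminus N[u]:\ c\in\Psi(w)}\frac1{p(w)}
\]
if $c$ is good for $v$, and $\nu_v(u,c)=0$ otherwise. We define:
\begin{itemize}
\item $a_{v,u}$, the fraction of $\Psi(u)$ that is bad for $v$, and $A_v=\sum_{u\in N(v)}a_{v,u}=\sum_{c\text{ bad}}\mu_v(c)$;
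\item $b_{v,u}$, the average of $\nu_v(u,c)$ over $c\in\Psi(u)$, and $P_v=\sum_{u\in N(v)}b_{v,u}$;
\item $\sigma_v=p(v)-d(v)+\lceil A_v+P_v\rceil$.
\end{itemize}
\end{definition}

The parameter $\sigma_v$ plays the role of slackability in \cite{HKNT22}. Note that $\sigma_v\ge D^{0.999}$. The next lemma replaces the almost-clique decomposition.

\begin{lemma}\label{lem:structure}
For $u\in N^+(v)$, put $\omega(u,v)=|N[u]\triangle N[v]|/p(u)\in[0,2]$. Then $\sum_{u\in N^+(v)}\omega(u,v)\le83\sigma_v$.
\end{lemma}
\begin{proof}
Fix $u\in N^+(v)$ and let $S=N(v)\setminus N[u]$. Since $p(u)\ge p(v)$, both $|\Psi(v)\setminus\Psi(u)|$ and $p(u)-p(v)$ are at most $|\Psi(u)\setminus\Psi(v)|\le a_{v,u}p(u)$.

Each node of $S$ contributes a total of $1$ to the loads at $v$. Split these contributions among bad colors, good colors outside $\Psi(u)$, and good colors in $\Psi(u)$. This gives
\[
|S|\le A_v+40a_{v,u}p(u)+b_{v,u}p(u).
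\]
Moreover, $|N[u]\triangle N[v]|=2|S|+d(u)-d(v)\le2|S|+a_{v,u}p(u)+p(v)-d(v)$. Hence
\[
\omega(u,v)\le\frac{2A_v+p(v)-d(v)}{p(v)}+81a_{v,u}+2b_{v,u}.
\]
Sum over the fewer than $p(v)$ nodes of $N^+(v)$.
\end{proof}

\subsection{Generating slack and choosing leaders}

\begin{algorithm}[H]
\caption{\textsc{GenerateSlack}}
Partition the nodes and colors randomly into $B$ bins.

With probability $1/10$, node $u$ picks a random color of $\Psi(u)$ in its own bin, if there is one.

Node $u$ keeps this color unless a node of $N^+(u)$ picked it.
\end{algorithm}

\medskip
Primes will denote the instance after \textsc{GenerateSlack}. Let $\Gamma(v)$ be the set of colors in $\Psi'(v)$ that are good for $v$.

\begin{lemma}\label{lem:slack}
For each node $v$, it is rare that $v$ remains uncolored and one of the following fails:
\begin{enumerate}
\item[(i)] $p'(v)-d'(v)=\Omega(\sigma_v)$;
\item[(ii)] at most $p(v)/5$ neighbors of $v$ have been colored;
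\item[(iii)] $\sum_{x\in N'(v)}|\Psi'(x)\setminus\Gamma(v)|/p(x)=O(\sigma_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a balanced partition. We compute expectations under uniform blocks and then apply (B2). A node $u$ within distance $2$ of $v$ picks each of its colors in its bin with probability $y_u=(1\pm o(1))B/(10p(u))$.

Condition on one or two specified nodes picking a color $c$. For $u\in N(v)$ we have $\sum_{w\in N^+(u)}1/p(w)\le d(u)/p(u)<1$. So by \eqref{eq:nodes}, the expected number of other nodes of $N^+(u)$ that pick $c$ is at most $1/8$. Similarly, if $c$ is good for $v$, the expected number of other nodes of $N(v)$ that pick $c$ is at most $5$.

(i) Let $X_c$ be the number of neighbors of $v$ that keep $c$. The slack of $v$ increases by
\[
g=\sum_{c\notin\Psi(v)}X_c+\sum_{c\in\Psi(v)}\max\{X_c-1,0\}.
\]
By \eqref{eq:colors}, a neighbor $u$ keeps a bad color with probability at least $a_{v,u}/20-\zeta$. At most $A_v/40$ bad colors belong to $\Psi(v)$. So the bad colors contribute at least $A_v/40-\zeta D$ to $\E g$.

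Now let $c$ be good. Consider an ordered pair $(u,w)$ of distinct non-adjacent neighbors of $v$ that lie in the bin of $c$ and have $c$ in their palettes. Call the pair successful if both nodes keep $c$ and at most $21$ neighbors of $v$ pick $c$. By Markov's inequality, this has probability at least $y_uy_w(1-\frac18-\frac18-\frac14)$. There are at most $21\max\{X_c-1,0\}$ successful pairs, so
\[
\E\max\{X_c-1,0\}\ge\frac1{42}\sum_{(u,w)}y_uy_w .
\]
For fixed $u$ and $c$, \eqref{eq:nodes} gives $\sum_wy_w\ge\nu_v(u,c)/11-\zeta$. Summing over $c$ by \eqref{eq:colors}, and then over $u$, shows that the good colors contribute $\Omega(P_v)-O(\zeta D)$ to $\E g$.

The contribution of one bin's colors to $g$ depends only on that bin's block and lies in $[0,2D/B]$. By (B2), except rarely, $g\ge\Omega(A_v+P_v)-O(D^{0.97})$. The initial slack is at least $D^{0.999}$ and absorbs the error term.

(ii) The expected number of neighbors that pick a color is at most $p(v)/9$. Apply (B2).

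(iii) The bad colors contribute at most $A_v$. If a good color lies in $\Psi'(x)\setminus\Psi'(v)$, then it was kept by some $u\in N(v)$ with $x\notin N[u]$. So the good colors contribute at most $\sum_u\nu_v(u,c_u)$, where $u$ ranges over the neighbors of $v$ that picked a color $c_u$. Each term is at most $40$, and by \eqref{eq:colors} the mean of the sum is at most $P_v+O(\zeta D)$. Apply (B2) to the sum divided by $40$.
\end{proof}

The next subroutine is run by the nodes that are still uncolored. It is a version of the synchronized color trial of \cite{HKNT22} without clusters.

\medskip
\begin{algorithm}[H]
\caption{\textsc{LeaderTrial}}
Partition the nodes and colors randomly into $B$ new bins. Let $S_x$ be the part of $N'[x]$ in the bin of $x$. Let $L_x$ list the colors of $\Psi'(x)$ in that bin, padded with blanks to length $|S_x|$ if it is shorter.

Each node $x$ uses its two numbers as a random \emph{rank} and a random cyclic \emph{shift} of $L_x$. It offers the $i$th entry of the shifted list to the $i$th node of $S_x$.

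Each node $u$ with $d(u)\ge p(u)/2$ takes as its \emph{leader} the node of least rank in $S_u$, breaking ties by identifier. It \emph{accepts} its leader's offer if the offer lies in $\Gamma(u)$.

Node $u$ keeps an accepted color unless a node of $N^+(u)$ accepted the same color.
\end{algorithm}

\medskip
Orient each edge toward the endpoint $u$ with the smaller ratio $\sigma_u/p(u)$, breaking ties by identifier. The term \emph{out-neighbor} refers to this orientation, and not to $\succ$.

\begin{lemma}\label{lem:leader}
For each node $v$, except rarely, $v$ has $O(\sigma_v)$ uncolored out-neighbors after \textsc{GenerateSlack} and \textsc{LeaderTrial}.
\end{lemma}
\begin{proof}
Assume that the conclusions of Lemma~\ref{lem:slack} hold for all uncolored nodes within distance $3$ of $v$, and that the new partition is balanced. For such a node $x$ we have $|L_x|\ge p(x)/(2B)$ and $|S_x|\le2p(x)/B$. If $d(x)\ge p(x)/2$, then also $|S_x|\ge p(x)/(4B)$. Since $|\Psi'(x)|\ge|N'[x]|$, the list $L_x$ has at most $2D^{2/3}$ blanks, which is at most a $\zeta$ fraction of it.

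We show that, under uniform blocks, each uncolored neighbor $u$ of $v$ remains uncolored with probability
\begin{equation}\label{eq:fail}
O(\sigma_u/p(u)+\zeta)=O(\sigma_u/p(u)).
\end{equation}
This suffices. By the choice of orientation, the expected number of uncolored out-neighbors of $v$ is then at most $d(v)\cdot O(\sigma_v/p(v))=O(\sigma_v)$, and (B2) applies. If $d(u)<p(u)/2$, then $\sigma_u>p(u)/2$ and \eqref{eq:fail} is trivial. So assume that $u$ takes a leader.

\emph{Distribution of the leaders.}
Scale the ranks to $[0,1)$. Condition on the ranks and shifts of at most two nodes, one of which is $x\in S_u$ with rank $y$. The other ranks are $8$-wise independent. By the eighth-moment inequality, the probability that no node of $S_u$ has rank below $y$ is $O((1+y|S_u|)^{-4})$. Averaging over $y$ shows that $u$ has leader $x$ with probability $O(B/p(u))$.

Let $w$ be a neighbor of $u$ in the same bin that also takes a leader, and let $x'\in S_w\setminus\{x\}$ have rank $y'$. The probability of an intersection of two events is at most the geometric mean of their probabilities. Averaging $O((1+y|S_u|)^{-2}(1+y'|S_w|)^{-2})$ over $y$ and $y'$ gives
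\begin{equation}\label{eq:pair}
\Pr[u\text{ has leader }x\text{ and }w\text{ has leader }x']=O\Big(\frac{B^2}{p(u)p(w)}\Big).
\end{equation}
Both bounds hold for every value of the shifts of the leaders named in them.

\emph{Rejected offers.}
For $x\in N'(u)$, put $r_x=|\Psi'(x)\setminus\Gamma(u)|/p(x)$. By (B1), at most a $2r_x+2\zeta$ fraction of $L_x$ lies outside $\Gamma(u)$. By (B1) and Lemma~\ref{lem:slack}(iii), $\sum_{x\in S_u\setminus\{u\}}r_x=O(\sigma_u/B)$. So $u$ rejects its offer with probability at most
\[
O(B/p(u))\cdot\big(1+\sigma_u/B+\zeta|S_u|\big)=O(\sigma_u/p(u)+\zeta).
\]

\emph{Conflicts.}
Suppose that $u$ and $w\in N^+(u)$ accept the same color $c$. They lie in the same bin. Their leaders $x$ and $x'$ differ, because a leader offers each color at most once. Both leaders are minima in the same order, so $x\notin S_w$ or $x'\notin S_u$. By \eqref{eq:pair}, the first case has probability at most
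\[
O\Big(\frac{B^2}{p(u)p(w)}\Big)\sum_{x\in S_u\setminus S_w}\ \sum_{c\in L_x\cap\Gamma(w)}\frac1{|L_x|}\sum_{x'\in S_w:\ c\in L_{x'}}\frac1{|L_{x'}|}.
\]
The innermost sum is $O(1)$ by \eqref{eq:nodes}, since $c$ has load at most $40$ at $w$. The triple sum is therefore $O(|S_u\setminus S_w|)$. The second case is symmetric.

By (B1), $|S_u\triangle S_w|\le|N[u]\triangle N[w]|/B+D^{2/3}$. So a conflict with $w$ has probability $O(B/p(u))\cdot(\omega(w,u)+\zeta)$. By (B1) and Lemma~\ref{lem:structure}, the values $\omega(w,u)$ for $w\in N^+(u)\cap S_u$ sum to $O(\sigma_u/B)$. The total probability of a conflict is thus $O(\sigma_u/p(u)+\zeta)$, which proves \eqref{eq:fail}.
\end{proof}

\subsection{Coloring nodes with slack}

Each node now has slack proportional to its out-degree, so we can finish with multi-color trials \cite{SW10}.

\begin{lemma}\label{lem:single}
There is a procedure of $O(\log^*D)$ steps that properly colors every node of a $D$-instance that it does not declare unlucky. Whatever the earlier seeds, it is rare that a given step declares a given node unlucky.
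\end{lemma}
\begin{proof}
The first step runs \textsc{GenerateSlack} and \textsc{LeaderTrial}. For a large constant $C$, it declares an uncolored node $v$ unlucky if its slack is below $z_v=\sigma_v/C$ or it has more than $C\sigma_v$ uncolored out-neighbors. This is rare by Lemmas~\ref{lem:slack} and~\ref{lem:leader}. From now on, each remaining node $v$ has at least $z_v=\Omega(D^{0.999})$ colors.

The second step partitions the remaining nodes randomly into $O(1)$ batches. It declares $v$ unlucky if it has more than $\rho_0z_v$ out-neighbors in its batch, where $\rho_0$ is a small constant. This is rare by (B1). We handle the batches in turn, and call a node of the current batch \emph{active} if it is neither colored nor unlucky. We maintain that every active node $v$ has at most $\rho z_v$ active out-neighbors, starting from $\rho=\rho_0$.

While $\rho>D^{-1/50}$, we perform the following step. Let $R$ be the largest power of two that is at most $\min\{1/(8\rho),2\log D\}$. Partition the nodes randomly into $B$ bins, and the colors into $BR$ cells $(j,i)$. Expand the block of bin $j$ into $R$ short seeds by Proposition~\ref{prop:walk}. For each $i\le R$, every active node in bin $j$ uses the $i$th short seed to pick one of its colors in cell $(j,i)$, if it has any. It keeps the first of its picks that no active out-neighbor picked. The resulting coloring is proper.

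Fix $v$ and a balanced partition. An active neighbor $u$ of $v$ has at least $z_u/(2BR)$ colors in each cell, and at most $2\rho z_u/B$ active out-neighbors in its bin. Whether its $i$th pick fails depends only on the $i$th short seed of its bin. The fraction of short seeds for which it fails is at most $(1+o(1))4\rho R+1/D\le0.6$. So under a uniform block, $u$ stays uncolored with probability at most $0.7^{R-1}$. By (B2), except rarely, $v$ is left with at most
\[
0.7^{R-1}\rho z_v+D^{0.97}\le\rho'z_v,\qquad\text{where }\rho'=\max\{0.7^R,D^{-1/50}\},
\]
active out-neighbors. We declare the nodes that violate this bound unlucky, and replace $\rho$ by $\rho'$. Either $\rho'=D^{-1/50}$ or $1/\rho'\ge(10/7)^{1/(16\rho)}$. Hence $\rho$ reaches $D^{-1/50}$ within $O(\log^*D)$ steps.

In the last step for the batch, let $R\ge t$ be the largest power of two that is at most $D^{1/100}$. Partition only the colors, into $R$ cells, and give each cell its own block as a short seed. Every active node picks one color in each cell, and keeps a pick by the same rule as before. For a balanced partition, each pick of $v$ fails for at most a $4D^{-1/100}$ fraction of the values of its block. The first $t$ picks all fail with probability at most $(4D^{-1/100})^t+\delta2^{t\ell}$, so this event is rare. Nodes that are still active are declared unlucky.
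\end{proof}

\subsection{All degree ranges at once}\label{sec:ranges}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Trim the palettes, and put $D_i=2^{(1-\gamma)^{-i}}$. A node with $x=d(v)+1>x_*$ has \emph{level} $i$ if $D_i^{1-\gamma}<x\le D_i$. When discussing a node we write $D$ for this value $D_i$, and note that $D\le K^2$. Choose a constant integer $q$ with $(1-\gamma)^{-q}\ge40$. We make $q$ passes, one for each residue of the level modulo $q$. The \emph{participants} of a pass are the nodes with that residue that currently have $p(v)\ge D^{1-2\gamma}$. Different levels run concurrently and read disjoint blocks of the same sources.

\emph{Creating slack.}
Each participant joins a \emph{reserve} with probability $\theta$, the largest power of two that is at most $D^{-4\gamma}$. Suppose that $v$ has $e$ participating neighbors of its own level. We declare $v$ unlucky if the number of them in the reserve differs from $\theta e$ by more than $D^{2/3}$. This is rare by (B1).

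We color two sets $U$ in turn, omitting unlucky nodes from both. The first consists of the participants outside the reserve. The second consists of the reserve nodes that still have $p(v)\ge D^{1-2\gamma}$ after the first set has been handled. In both cases, the palette size of $v\in U$ exceeds its number of same-level neighbors in $U$ by at least $D^{1-7\gamma}$. For the first set, the excess is at least $p(v)-(1-\theta)e-D^{2/3}\ge\theta p(v)-D^{2/3}$. For the second, it is at least $D^{1-2\gamma}-D^{1-4\gamma}-D^{2/3}$.

\emph{Separating the levels.}
To color $U$, each level draws its own partition of nodes and colors into $B$ bins, where $B$ depends on the level. A color of $\Psi(v)$ is \emph{blocked} if, for some higher-level neighbor $u\in U$, it lies in the bin of $u$ in the partition of $u$'s level. The working palette of $v$ consists of its unblocked colors in its own bin. Its working neighbors are its neighbors in $U$ with the same level and bin. Every other edge inside $U$ joins nodes with disjoint working palettes, and can be ignored.

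We claim that it is rare for $v$ to have $t$ blocked colors. Let $b=\lceil3\log D\rceil$, and take $\ell\ge2b$. A higher level in the same pass has at least $D^4/2\ge2^b$ bins. If $t$ colors are blocked, then there are distinct $c_1,\dots,c_t\in\Psi(v)$ and neighbors $u_1,\dots,u_t$ such that, for each $k$, the bin numbers of $c_k$ and $u_k$ at the level of $u_k$ agree in their first $b$ bits. For a fixed choice, this has probability at most $2^{-bt}+\delta2^{2bt}\le2D^{-3t}$ by \eqref{eq:delta}. There are at most $D^{2t}$ choices, which proves the claim.

Together with (B1), the claim shows that, except rarely, the working palette of $v$ has size at most $D'=3D^{0.9}$ and its working slack is at least
\[
D^{0.9-7\gamma}-2D^{2/3}-t\ge D'^{\,0.999}.
\]
We declare $v$ unlucky if its working palette is larger than $D'$ or its working slack is below $D'^{\,0.999}$. The other nodes of each level form a $D'$-instance. We apply Lemma~\ref{lem:single} to all these instances in parallel.

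There are $O(\log^*n)$ steps in total. Since $\min\{D,D'\}^{1/1000}\ge x^\gamma$, part (a) follows from \eqref{eq:rare}. For (b), a node that is neither colored nor unlucky was left out because its palette had become smaller than $D^{1-2\gamma}\le x^{1-\gamma}$, and $d(v)+1\le p(v)$ always holds. Between steps, a node stores $O(1)$ numbers and $O(1)$ subsets of its palette and neighborhood.
\end{proof}

\section{Framework to Derandomize in Linear Space}\label{sec:framework}

\subsection{Selecting seeds and collecting neighborhoods}

A \emph{record} is a piece of data of $n^{O(\eta)}$ words that is kept on one machine. A machine may hold many records, and for this reason trying many seeds does not multiply the global space.

\begin{lemma}\label{lem:select}
Suppose that we are given records of total size $O(M)$. Suppose that each record assigns to each seed of $O(\eta\log n)$ bits a non-negative integer cost, which is at most $n^{O(1)}$ and is computable in time $n^{O(\eta)}$. In $O(1)$ rounds, all machines can learn a seed whose total cost is at most the expected total cost of a uniform seed.
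\end{lemma}
\begin{proof}
There are $n^{O(\eta)}\le n^{\phi/2}$ seeds. Each machine computes the total cost of its records for every seed, reusing its working memory. Add these vectors along a tree of fan-in $n^{\phi/2}$, and broadcast a minimizer.
\end{proof}

The next lemma is graph exponentiation \cite{LW10}, with the space accounted for by degree moments.

\begin{lemma}\label{lem:gather}
Let $r\ge1$, $a\ge10r/\eta$ and $\Phi_a(G)=O(M)$, and suppose that each node $v$ holds $O(d(v)+1)$ words. Then $\Delta+1\le n^{3/a}$. In $O(1+\log r)$ rounds we can build, for every node, a record that contains its $r$-hop neighborhood and the data held there. These records have total size $O(M)$.
\end{lemma}
\begin{proof}
We have $(\Delta+1)^a\le\Phi_a(G)\le n^3$, and so $(\Delta+1)^{r+1}\le n^\eta$.

Consider walks of length $k$ that may stay in place at any move. Charge each walk to a node $v$ of maximum degree on it. Then $v$ is charged for at most $(k+1)(d(v)+1)^k$ walks, and for only one if $d(v)=0$. So there are at most $\Phi_{2k}(G)$ walks, which is $O(M)$ for $k\le r+1$.

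The radius-$r'$ record of $v$ has size at most a constant times the number of walks of length $r'+1$ from $v$. The radius-$1$ records are built directly. To pass from radius $r'$ to $r''=\min\{2r',r\}$, node $v$ requests the records of all nodes within distance $r''-r'$. The data it receives, including duplicates, is at most a constant times the number of walks of length $r''+1$ from $v$. This is $O(n^\eta)$ for each node and $O(M)$ in total.
\end{proof}

Fix a constant $a_0=a_0(\eta)$ such that, when $\Phi_{a_0}(G)=O(M)$, Lemma~\ref{lem:gather} applies to the radius needed for one step of \textsc{ReduceDegrees}.

\subsection{Raising the moment}

\begin{lemma}\label{lem:amplify}
Let $(\log^*n)^{40/\gamma}\le a\le(\log\log n)^{O(1)}$ and $a'=a^{1+\gamma/10}$. Given an instance $G$ with $\Phi_{a_0}(G)=O(M)$, we can deterministically color some nodes and defer at most $n_Gn^{-\eta/3}$ others, so that the remaining instance has $\Phi_{a'}\le3M$. This takes
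\begin{enumerate}
\item[(i)] $O(a)$ rounds in general, and
\item[(ii)] $O(\log a+\log^*n)$ rounds if $\Phi_a(G)=O(M)$.
\end{enumerate}
If $a\ge(\log\log n)^2$, then the remaining instance also has $\Delta+1\le\log^{2/\gamma}n$.
\end{lemma}
\begin{proof}
Put $T=\lceil a^{1-\gamma/10}\rceil$ and $\lambda=a^{2/5}$. Let $K=\lceil n^\eta\rceil$ in case (i) and $K=\lceil n^{\eta/T}\rceil$ in case (ii). In both cases $K\ge2^{\sqrt{\log n}}$, and $K\ge\Delta+1$ by Lemma~\ref{lem:gather}. The number of steps in Lemma~\ref{lem:phase} satisfies $\kappa\le a^{\gamma/20}$.

Trim the palettes and call \textsc{ReduceDegrees} $T$ times. Each node $v$ has a \emph{penalty} $Z_v$, initially $1$. Whenever $v$ is declared unlucky, we multiply $Z_v$ by $W(x)$, where $x$ is the value of $d(v)+1$ at the start of that call. By Lemma~\ref{lem:phase}(a), a step at most doubles the expected penalty, whatever the earlier seeds. We will choose the seeds so that, at the end,
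\begin{equation}\label{eq:penalty}
\sum_vZ_v\le2^{\kappa T}n_G .
\end{equation}
For an uncolored node $v$, let $x_v$ be the value of $d(v)+1$ after the $T$ calls. We defer the nodes with $Z_v\ge n^{\eta/2}$. Since $2^{\kappa T}=n^{o(1)}$, there are at most $n_Gn^{-\eta/3}$ of them. We color the other nodes with $x_v<\lambda$ by Proposition~\ref{prop:local}(a).

\emph{Implementation.}
The whole process takes $O(\kappa T+\lambda^2+\log^*n)=o(a)$ \LOCAL\ rounds. In case (i), we execute it one step or round at a time. For each step we collect constant-radius neighborhoods and choose the seed by Lemma~\ref{lem:select}, with the new penalties as costs.

In case (ii), Lemma~\ref{lem:gather} collects, in $O(\log a)$ rounds, neighborhoods large enough for the whole process. We divide the steps into $\kappa$ groups of $T$ consecutive steps. The seeds of a group have total length $O(T\log K)=O(\eta\log n)$. We fix the groups in order by Lemma~\ref{lem:select}, with the penalties at the end of the group as costs.

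In both cases, the total penalty is at most $2^in_G$ once $i$ steps have been fixed, and all costs are at most $n^{O(1)}$. This gives \eqref{eq:penalty} and the round bounds.

\emph{The new moment.}
Let $v$ be a remaining node, so that $x_v\ge\lambda$, and let $x_v^0$ be its initial value of $d(v)+1$. The nodes with $x_v^{a'}\le x_v^0$ contribute at most $2M$ to $\Phi_{a'}$. Consider any other remaining node. Each call in which it is not unlucky multiplies $\log(d(v)+1)$ by at most $1-\gamma$. There were therefore only $O(\log a')\le T/2$ such calls. Degrees never increase and $W$ is non-decreasing, so
\begin{equation}\label{eq:large}
Z_v\ge W(x_v)^{T/2}.
\end{equation}
As $v$ was not deferred, $W(x_v)<K$, and hence $W(x_v)=2^{\lfloor x_v^\gamma\rfloor}$. Both $\kappa$ and $a'/T$ are at most $a^{\gamma/5}=\lambda^{\gamma/2}\le x_v^{\gamma/2}$. Thus $\lfloor x_v^\gamma\rfloor\ge2\kappa+2(a'/T)\log x_v$, and \eqref{eq:large} gives $Z_v\ge2^{\kappa T}x_v^{a'}$. By \eqref{eq:penalty}, these nodes contribute at most $n_G\le M$ to $\Phi_{a'}$.

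Finally, suppose that $a\ge(\log\log n)^2$. Since $x_v^0\le n$, every remaining node was unlucky in all but $O(\log\log n)\le T/2$ calls. So \eqref{eq:large} holds for all remaining nodes. As before, $2^{\lfloor x_v^\gamma\rfloor}<K\le n$, which gives $x_v\le\log^{2/\gamma}n$.
\end{proof}

\begin{corollary}\label{cor:shrink}
Let $C\ge2$ be a constant and let $\Phi_{a_0}(G)=O(M)$. In $O(\log\log\log n)$ rounds we can deterministically color some nodes and defer at most $n_Gn^{-\eta/4}$ others, so that the remaining instance has $\Delta+1\le\log^{2/\gamma}n$ and $\Phi_a\le3M$ for $a=(\log\log n)^C$.
\end{corollary}
\begin{proof}
Let $a_1=(\log^*n)^{40/\gamma}$ and $a_{i+1}=a_i^{1+\gamma/10}$. Apply Lemma~\ref{lem:amplify}(i) with $a_1$. Then apply Lemma~\ref{lem:amplify}(ii) with $a_2,\dots,a_k$, where $a_k$ is the first term that is at least $(\log\log n)^C$. We have $k=O(\log\log\log\log n)$, and the numbers $\log a_i$ grow geometrically. The number of rounds is $O(a_1+\log a_k+k\log^*n)=O(\log\log\log n)$. At most $kn_Gn^{-\eta/3}$ nodes are deferred.
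\end{proof}

\section{\DILC\ Algorithm when the Degree is Polylogarithmic}\label{sec:low}

We now shatter the graph by random color trials, as in \cite{BEPS16}. For degree at most $D$ we use $\Theta(\log D)$ trials, and their seeds must together have only $O(\eta\log n)$ bits. This is possible because a node survives all the trials with probability $D^{-\Omega(\log D)}$. It is then enough to control sets of about $\log n/\log^2D$ nodes.

Let $\log\log n\le D\le\log^{2/\gamma}n$, and let $H$ be an instance whose palettes have size at most $D$. In this section, a node is \emph{active} while it is uncolored and has at least $D^{0.9}$ colors. Put
\[
T=\lceil100\log D\rceil,\qquad t=\lceil\eta\log n/\log^2D\rceil .
\]
In a \emph{trial}, each active node $u$ picks at most one color, and keeps it if no neighbor picked the same color. It uses its own block of $\lceil3\log D\rceil$ bits from a fresh $D^{-Ct}$-source, where $C$ is a large absolute constant. There are two kinds of trial, which we describe under uniform bits. In a \emph{lazy} trial, $u$ picks each of its colors with the same probability $\pi_u\in[\frac1{5p(u)},\frac1{4p(u)}]$, and otherwise picks nothing. In an \emph{eager} trial it always picks a color, and each color has probability at most $2/p(u)$.

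\medskip
\begin{algorithm}[H]
\caption{\textsc{Shatter}$(H,D)$}
Perform $T$ lazy trials, followed by $T$ eager trials.

Return the set $F$ of nodes that are still active.
\end{algorithm}

\begin{lemma}\label{lem:shatter}
\textsc{Shatter} uses $O(\eta\log n)$ random bits. A given node lies in a component of $H[F]$ with more than $tD^4$ nodes with probability at most $n^{-\eta}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:source}, the number of bits is $2T\cdot O(t\log D+\log\log n)=O(\eta\log n)$.

An active node \emph{misses} a lazy trial if it has more than $D^{0.8}$ active neighbors and fewer than a tenth of them get colored. It misses an eager trial if it has at most $D^{0.8}$ active neighbors and stays uncolored. Every node of $F$ misses at least $T/2$ trials. Indeed, if it has more than $D^{0.8}$ active neighbors after the lazy trials, then it missed all but at most $\log_{10/9}D\le T/2$ of them. Otherwise it missed every eager trial.

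Fix the history before a trial. For each node $v$ we construct a function $Q_v\ge0$ that is at least $1$ when $v$ misses the trial. It will have mean at most $2D^{-0.1}$ under uniform bits, and size $D^{O(1)}$. Each of its patterns will involve at most four blocks, all belonging to nodes within distance $2$ of $v$. If $v$ is inactive, or its number of active neighbors rules out a miss, take $Q_v=0$. Below, sums range over active nodes, and $\xi_{u,c}$ is the indicator that $u$ picks $c$.

For an eager trial, $Q_v=\sum_{w\in N(v)}\sum_c\xi_{v,c}\xi_{w,c}$ has the required properties.

For a lazy trial, let $k>D^{0.8}$ be the number of active neighbors of $v$. At least $Y=Y_1-Y_2$ of them get colored, where
\[
Y_1=\sum_{u\in N(v)}\sum_c\xi_{u,c},\qquad Y_2=\sum_{u\in N(v)}\sum_{w\in N(u)}\sum_c\xi_{u,c}\xi_{w,c}.
\]
Under uniform bits, $\E Y_1\ge k/5$ and $\E Y_2\le\sum_u\pi_ud(u)/4\le\E Y_1/4$. So $\E Y\ge0.15k$. Clearly $\Var Y_1\le D$. Two terms of $Y_2$ with different colors are either independent or mutually exclusive. Therefore
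\[
\Var Y_2\le\sum_c\ \sum_{u,u'\in N(v)}\ \sum_{w\in N(u),\,w'\in N(u')}\Pr[u,w,u',w'\text{ all pick }c]\le D(3+D^{0.1})^3 .
\]
For the last bound, the sum over $u$ and $c$ contributes at most $D$. Each further node either repeats an earlier one, or is one of at most $D$ new nodes, each of which picks $c$ with probability at most $D^{-0.9}$. So $Q_v=400(Y-\E Y)^2/k^2$ has mean $O(D^{-0.3})$ and has the required properties.

Let $S$ be a set of $t$ nodes at pairwise distance at least $5$ in $H$, and let $\emptyset\ne S'\subseteq S$. The functions $Q_v$ for $v\in S'$ depend on disjoint blocks. Their product has size $D^{O(t)}$, with patterns of $O(t\log D)\le\log^2n$ bits. Given any history, all nodes of $S'$ therefore miss the trial with probability at most
\[
(2D^{-0.1})^{|S'|}+D^{-Ct}D^{O(t)}\le D^{-|S'|/20}.
\]
There are at most $2^{2Tt}$ ways to specify which nodes of $S$ miss which trials. Hence $\Pr[S\subseteq F]\le4^{Tt}D^{-Tt/40}$.

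Suppose that the component of $v$ in $H[F]$ has more than $tD^4$ nodes. Start with $S=\{v\}$. While $|S|<t$, some node of the component is at distance more than $4$ from $S$ in $H$. By connectivity, some node of the component is at distance exactly $5$, and we add it to $S$. The final set contains $v$ and is connected in the fifth power of $H$, so there are at most $(eD^5)^t$ possibilities for it. The probability in the lemma is at most
\[
(eD^5)^t\,4^{Tt}D^{-Tt/40}\le D^{-Tt/100}\le n^{-\eta}.\qedhere
\]
\end{proof}

A node cannot see its whole component within $\operatorname{poly}(\log\log n)$ hops. We therefore test only whether its neighborhood in $H[F]$ is small. This suffices, by the device of running a \LOCAL\ algorithm with a false value for the number of nodes \cite{CKP19}.

\begin{lemma}\label{lem:low}
There is an absolute constant $C_1\ge2$ with the following property. If $\Delta+1\le\log^{2/\gamma}n$ and $\Phi_a(G)=O(M)$ for $a=(\log\log n)^{C_1}$, then all but $n_Gn^{-\eta/2}$ nodes of $G$ can be colored deterministically in $O(\log\log\log n)$ rounds.
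\end{lemma}
\begin{proof}
Put $D_0=\log^{2/\gamma}n$, $D_{i+1}=D_i^{0.9}$ and $n_0=\lceil D_0^4\log n\rceil$. Let $\tau=(\log\log n)^{O(1)}$ be the number of rounds in Proposition~\ref{prop:local}(b) for $n_0$ nodes and identifiers in a range of size $O(n_0^2)$. Put $r=2\tau+4$.

Start with $H_0=G$. While $D_i\ge\log\log n$, trim the working palettes of $H_i$ and run \textsc{Shatter}$(H_i,D_i)$, obtaining a set $F$. Defer each node of $F$ whose $r$-hop neighborhood in $H_i[F]$ has more than $n_0$ nodes, and set aside the rest of $F$ as $F_i$. The uncolored nodes outside $F$ form $H_{i+1}$. Their palettes have size below $D_{i+1}$, as the next iteration requires. There are $O(\log\log\log n)$ iterations. By Lemma~\ref{lem:shatter}, each defers at most $n_Gn^{-\eta}$ nodes in expectation, whatever the earlier seeds.

The final graph $H_i$ has degree below $\log\log n$, and we color it by Proposition~\ref{prop:local}(a). We then color the sets $F_i$ in turn, using their current palettes in $G$. In $G[F_i]$, every $r$-hop neighborhood has at most $n_0$ nodes. Applying Proposition~\ref{prop:local}(a) to the $r$th power of this graph gives new identifiers, from a range of size $O(n_0^2)$, that are distinct within distance $r$. We run the algorithm of Proposition~\ref{prop:local}(b) with these identifiers and the parameter $n_0$.

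To see that this is correct at a node $v$, consider the instance induced by its $(\tau+2)$-hop neighborhood in $G[F_i]$. It has at most $n_0$ nodes and distinct identifiers. In it, $v$ and its neighbors have the same $\tau$-round views as in $G[F_i]$. So $v$ outputs a color from its palette that differs from the outputs of its neighbors.

The entire process takes $(\log\log n)^{O(1)}$ \LOCAL\ rounds, with an absolute exponent. For large $C_1$, Lemma~\ref{lem:gather} collects the necessary neighborhoods in the trimmed instance $G$ in $O(\log\log\log n)$ rounds. We then fix the seeds one iteration at a time by Lemma~\ref{lem:select}, with cost $1$ for each deferred node. Each iteration takes $O(1)$ rounds and defers at most $n_Gn^{-\eta}$ nodes. Once all seeds are known, the output of each node is computed from its record.
\end{proof}

\section{Overall Deterministic \DILC\ Algorithm}\label{sec:overall}

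It remains to establish the hypothesis $\Phi_{a_0}=O(M)$. We partition nodes and colors with a leftover set, as in \cite{CFGUZ19}, and test the partition on chunks of the lists, as in \cite{CDP20}. Those partitions reduce the maximum degree. Here the degrees must shrink at all scales at once, so the number of bins depends on the node.

\begin{lemma}\label{lem:partition}
Let $a\ge1$ be a constant. An instance with $\Phi_a=O(M)$ can be solved deterministically with $O(1)$ rounds and $O(1)$ successive calls to a solver for instances with $\Phi_{a+\eta}=O(M)$.
\end{lemma}
\begin{proof}
Let $x_v$ be the initial value of $d(v)+1$. Node $v$ has level $i\ge0$ if $\sqrt D<x_v\le D$ for $D=2^{2^i}$. For this level, let $B$ be the largest power of two that is at most $D^\eta$, so that $x_v^\eta/2\le B\le n^{2\eta}$. Isolated nodes and nodes with $B=1$ have $x_v=O(1)$, and we leave them for the end.

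Choose a constant integer $q$ with $2^q\eta\ge3$, and make one pass for each residue of the level modulo $q$. A pass begins by trimming the palettes. Its participants are the nodes with that residue, $B\ge2$ and $p(v)\ge D^{1/4}$. Each level has its own random partition of nodes and colors into $B$ bins. Each participant also joins a reserve with probability $1/B$. All these choices use disjoint blocks of one $n^{-C\eta}$-source, for a large absolute constant $C$.

For a participant $v$, cut its palette and its list of participating same-level neighbors into chunks of size $B^6$, with the last chunk of each list possibly smaller. Since $B^6\le D^{1/4}\le p(v)$, there are $O(p(v)/B^6)$ chunks. The \emph{error} of a palette chunk $X$ is the largest deviation, over all bins, of its number of colors in the bin from $|X|/B$. The error of a neighbor chunk $X$ is the largest deviation of its number of non-reserve nodes in a bin from $(1-1/B)|X|/B$.

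In either case, the sum of the squared deviations has mean at most $B^6$ under uniform bits, and has size $B^{O(1)}$. So the expected error of a chunk under the source is $O(B^3)$. The sum $\operatorname{err}(v)$ of the errors of the chunks of $v$ therefore has mean $O(p(v)/B^3)$.

Let $\operatorname{blk}(v)$ count the pairs $(c,u)$ in which $c\in\Psi(v)$, $u$ is a participating neighbor of higher level, and $c$ lies in the bin of $u$ in the partition of $u$'s level. Such a level has at least $D^3/2$ bins, so $\E\operatorname{blk}(v)=O(1/D)$. If $v$ has any such neighbor, then $D^3\le2n^{2\eta}$, and the palette and neighbor list of $v$ fit in one record.

Define
\[
y_v=\mathbf 1[v\text{ is in the reserve}]+\frac{B^2\operatorname{err}(v)}{p(v)}+\operatorname{blk}(v).
\]
Then $\E y_v=O(1/B)=O(x_v^{-\eta})$. The quantity $\sum_vx_v^{a+\eta}y_v$ is a sum of costs of records of total size $O(M)$, and rounding these costs up to integers adds $O(M)$. By Lemma~\ref{lem:select}, we can find a seed for which
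\begin{equation}\label{eq:cost}
\sum_vx_v^{a+\eta}y_v=O(M).
\end{equation}

Let $U$ be the set of participants with $y_v<1$. Restrict the palette of each $v\in U$ to its bin, and keep only the edges inside $U$ whose endpoints have the same level and bin. Since $\operatorname{blk}(v)=0$ on $U$, every omitted edge inside $U$ joins disjoint palettes.

No node of $U$ is in the reserve. For $v\in U$, write $\operatorname{err}(v)=e_1+e_2<p(v)/B^2$, where $e_1$ comes from the palette chunks and $e_2$ from the neighbor chunks. The new degree of $v$ is at most
\[
\frac{p(v)}B-\frac{p(v)}{B^2}+e_2<\frac{p(v)}B-e_1,
\]
and the right-hand side is at most its new palette size. So we have a valid instance, in which $v$ has degree below $x_v/B$. Node $v$ contributes at most $(2x_v/B)^{a+\eta}=O(x_v^{a+\eta}/B)=O(x_v^a)$ to its moment $\Phi_{a+\eta}$. We color $U$ with one call to the solver, update the palettes, and end the pass.

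After all passes, each uncolored node satisfies one of three conditions: $x_v=O(1)$; or $y_v\ge1$ in its pass; or $d(v)+1<D^{1/4}<\sqrt{x_v}$. Their contributions to $\Phi_{a+\eta}$ are $O(n)$, $O(M)$ by \eqref{eq:cost}, and at most $\sum_vx_v^a=O(M)$, respectively. One more call colors them all.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{LinearSpaceColor}$(G,a)$}
If $a<a_0$, color $G$ by Lemma~\ref{lem:partition}, with \textsc{LinearSpaceColor}$(\cdot,a+\eta)$ as the solver, and return.

While $G$ has uncolored nodes: apply Corollary~\ref{cor:shrink} with $C=C_1$ to a working copy of $G$, apply Lemma~\ref{lem:low} to the instance that remains, and update $G$ with the colors assigned.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The input has $\Phi_1=2m+n=O(M)$, and we call \textsc{LinearSpaceColor}$(G,1)$. The recursion has depth at most $\lceil a_0/\eta\rceil$ and constant branching. It therefore produces $O(1)$ base instances, which are solved one after another and satisfy $\Phi_{a_0}=O(M)$. This bound is preserved when nodes are colored.

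By Corollary~\ref{cor:shrink} and Lemma~\ref{lem:low}, one iteration of the loop takes $O(\log\log\log n)$ rounds and leaves at most $n_G(n^{-\eta/4}+n^{-\eta/2})\le n_Gn^{-\eta/5}$ nodes uncolored. So the loop ends after at most $5/\eta+1$ iterations, and the total number of rounds is $O(\log\log\log n)$.

At any time we store $O(1)$ instances and one collection of records, each of total size $O(M)$. Every record has size $n^{O(\eta)}$, and is evaluated on $n^{O(\eta)}$ seeds by an explicit algorithm whose running time is polynomial, with absolute degree, in the record size and $\log n$. For sufficiently small $\eta$, the local space is $O(n^\phi)$ and the total work is $Mn^{O(\eta)}\log\log\log n=O(Mn^\eps)$.
\end{proof}

\end{document}
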